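\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\bk}{\backslash}
\newcommand{\diag}{\operatorname{diag}}

\title{Automorphic Lefschetz properties via an explicit harmonic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Cossutta, which is a case of a conjecture of Bergeron. The theorem asserts that the direct image from a compact manifold modeled on $U(p,q)$ to the $L^2$ cohomology of the corresponding manifold modeled on $U(p,q+r)$ is injective on certain highly primitive classes. We write down the required harmonic form directly. The same formula gives the Lefschetz property for compact congruence quotients, in a larger range and without any spectral gap.
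\end{abstract}

\maketitle

\section{Introduction}

Let $p,q,r$ be positive integers, let $G=U(p,q+r)$, and let $H=U(p,q)$ be the subgroup fixing the last $r$ basis vectors. The symmetric space $X_H$ is a totally geodesic complex submanifold of $X_G$, of complex codimension $pr$. For discrete subgroups $\Gamma\subset G$ and $\Lambda\subset H$ we put
\[
S_G(\Gamma)=\Gamma\bk X_G,\qquad S_H(\Lambda)=\Lambda\bk X_H .
\]

Suppose that $H\subset G$ comes from an inclusion $\underline H\subset\underline G$ of anisotropic reductive groups over $\Q$. Thus $G$ is the non-compact part of $\underline G(\R)$, and the projection to $G$ maps $\underline H(\R)$ onto $H$. Fix a closed embedding $\underline G\subset \mathrm{GL}_d$ over $\Q$. Let $\Gamma(N)$ consist of the elements of $\underline G(\Q)\cap \mathrm{GL}_d(\Z)$ congruent to $1$ modulo $N$, and let $\Lambda(N)=\Gamma(N)\cap\underline H(\Q)$. For $N\geq3$ we obtain an immersion of compact K\"ahler manifolds
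\[
\iota:S_H(\Lambda(N))\longrightarrow S_G(\Gamma(N)).
\]
Its direct image $\iota_*$ in cohomology raises bidegrees by $(pr,pr)$. The cohomology of bidegree $(ip,jp)$ of each manifold has a distinguished direct summand, the highly primitive part of type $(i,j)$, indicated by a subscript (see \S\ref{ssharm}). The Lefschetz property in question is the following.

\begin{theo}\label{global}
Let $i,j\geq0$ satisfy $i+j+r\leq q$. For all sufficiently large $N$, the map
\[
H^{ip,jp}(S_H(\Lambda(N)),\C)_{i,j}\longrightarrow
H^{(i+r)p,(j+r)p}(S_G(\Gamma(N)),\C)_{i+r,j+r}
\]
given by $\iota_*$ followed by the highly primitive projection is injective.
\end{theo}

\begin{rema}
Pull-back to a finite cover is injective and preserves types. So a non-zero class of type $(i,j)$ in the limit over $N$ has non-zero image at every sufficiently deep level. This is the injectivity in the limit proved by Cossutta \cite{C} under the stronger hypotheses $p,q\geq2$ and $i+j+r+1\leq q$.
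\end{rema}

Those hypotheses come from a theorem of Bergeron \cite[Theorem 8.3]{B2}, which reduces the question to one about the non-compact manifolds $S_G(\Lambda)$, with $\Lambda\subset H$. Write $H_2^*$ for reduced $L^2$ cohomology, that is, for the space of square-integrable harmonic forms. Our main purpose is to give a simple proof of the main theorem of \cite{C}.

\begin{theo}[Cossutta]\label{main}
Let $i,j\geq0$ satisfy $i+j+r\leq q$, and let $\Lambda$ be a discrete cocompact subgroup of $H$. The map
\[
H^{ip,jp}(S_H(\Lambda),\C)_{i,j}\longrightarrow
H_2^{(i+r)p,(j+r)p}(S_G(\Lambda),\C)_{i+r,j+r}
\]
given by the $L^2$ direct image followed by the highly primitive projection is injective.
\end{theo}

The case $i=j=0$ is due to Bergeron \cite{B2}, after work of Kudla--Millson and Tong--Wang. For the general case Cossutta, developing an idea of \cite{KM1}, extends a harmonic form $\eta$ from $S_H(\Lambda)$ to $S_G(\Lambda)$, multiplies it by the harmonic form dual to $S_H(\Lambda)$, and projects the product. His proof, the only earlier one we know, rests on three results of \cite{B2}: a branching theorem for cohomological representations, a theorem on their tensor products, and the non-vanishing of the highly primitive part of the dual form.

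We keep the idea of forming a product, but use none of these results and no infinite-dimensional representation. We raise $q$ by one at a time. At each step we pull $\eta$ back by a linear projection of bounded domains and multiply it by a closed form $\tau_f$, which depends on a function $f$ of one variable. For $f(u)=(1+u)^{-(p+q-i-j)}$, the coefficients of $\tau_f$ are those of a zonal spherical harmonic. This makes the product highly primitive at every point, with no projection. A closed primitive form is harmonic, and square-integrability is an integral in one variable. The proof of Theorem~\ref{main} thus rests on three textbook facts: invariant forms on a symmetric space are closed, Weil's formula for the Hodge star of a primitive form, and the irreducibility of spherical harmonics. Theorem~\ref{global} follows by truncating $f$ and computing a self-intersection number.

The forms $\tau_f$ are of a familiar kind. For exponential $f$ they are, up to normalization, the Thom forms of Mathai--Quillen \cite{MQ} and Kudla--Millson \cite{KM2}; for the relation between those two constructions see \cite{G,Br}. Dual forms built from Chern forms and powers of a radial function appear in the work of Tong and Wang \cite{TW}. Detecting geodesic cycles by intersection numbers goes back at least to \cite{MR}.

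Section~\ref{srep} contains the linear algebra, and Section~\ref{sgeo} the proofs of the two theorems.

\section{Representation theory}\label{srep}

\subsection{Cohomological $K$-types}
Let $G_n=U(p,n)$ and $K_n=U(p)\times U(n)$. We identify the tangent space at the origin of $X_n=G_n/K_n$ with $M_{n,p}(\C)$, and write $\p$ for its complexification. Let $\theta=(\theta_{Ak})$ be the $n\times p$ matrix of coordinate forms, so that $\bigwedge^*\p^*$ is the exterior algebra on the $\theta_{Ak}$ and $\bar\theta_{Ak}$. For a row vector $v\in\C^n$ put
\[
\Theta_v=(v\theta)_1\wedge\dots\wedge(v\theta)_p .
\]
When $v$ is the $A$-th basis vector we write $\Theta_A$; this is the product of the entries of the $A$-th row of $\theta$. For square matrices $\alpha,\beta$,
\begin{equation}\label{subst}
\text{the substitution }\theta\mapsto\alpha\theta\beta\text{ sends }\Theta_v\text{ to }\det(\beta)\,\Theta_{v\alpha}.
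\end{equation}

\begin{defi}
Let $W^n_{i,j}$ be the span of the products
\[
\Theta_{v_1}\wedge\dots\wedge\Theta_{v_i}\wedge
\overline{\Theta}_{v_{i+1}}\wedge\dots\wedge\overline{\Theta}_{v_{i+j}},
\]
and let $V^n_{i,j}\subset W^n_{i,j}$ be the span of those in which $v_1,\dots,v_{i+j}$ are orthonormal.
\end{defi}

By \eqref{subst}, $V^n_{i,j}$ is the $K_n$-module generated by
\begin{equation}\label{gen}
\Theta_1\wedge\dots\wedge\Theta_i\wedge\overline\Theta_{i+1}\wedge\dots\wedge\overline\Theta_{i+j}.
\end{equation}
This monomial is dual to $\bigwedge^{\rm top}(\mathfrak u\cap\p)$, where $\q=\mathfrak l\oplus\mathfrak u$ is the theta-stable parabolic algebra for which $\mathfrak u\cap\p$ consists of $i$ full rows of $\p^+$ and $j$ other full rows of $\p^-$. Hence $V^n_{i,j}$ is the space of forms vanishing on the orthogonal complement of the module $V(\q)$ of \cite{VZ}, which is denoted $V_{i,j}^{U(p,n)}$ in \cite{C}. The larger space $W^n_{i,j}$, which underlies the special cohomology of \cite{BMM}, is needed only for Theorem~\ref{global}.

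No pair $\theta_{Ak},\bar\theta_{Ak}$ occurs in \eqref{gen}, so contraction with the K\"ahler form kills it. Thus all elements of $V^n_{i,j}$ are primitive.

\subsection{A lemma on $\bigwedge^*\p^*$}
Let $z\in\C^n$ be a column of variables. The polynomials $Q$ of bidegree $(p,p)$ in $(z,\bar z)$ form the space $\mathrm{Sym}^p\C^n\otimes\overline{\mathrm{Sym}^p\C^n}$, spanned by the $(vz)^p(\overline{v'z})^p$. Since $v\mapsto\Theta_v$ is a homogeneous polynomial map of degree $p$, there is a unique linear map $Q\mapsto[Q]\in W^n_{1,1}$ such that
\[
\big[(vz)^p(\overline{v'z})^p\big]=\Theta_v\wedge\overline\Theta_{v'} .
\]
It has the following properties, each of which is immediate on these generators.
\begin{itemize}
\item[(a)] The substitution $\theta\mapsto\alpha\theta\beta$ sends $[Q(z)]$ to $|\det\beta|^2\,[Q(\alpha z)]$.
\item[(b)] The coefficient of the monomial $\Theta_n\wedge\overline\Theta_n$ in $[Q]$ is $Q(0,\dots,0,1)$.
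\item[(c)] Regard $z$ and $\bar z$ as independent. Then $\Theta_A\wedge[Q]$ is unchanged on setting $z_A=0$ in $Q$, and $\overline\Theta_A\wedge[Q]$ is unchanged on setting $\bar z_A=0$.
\end{itemize}
We view $V^{n-1}_{i,j}$ as a space of forms in the first $n-1$ rows of $\theta$.

\begin{lemm}\label{zonal}
Suppose that $m=n-1-i-j\geq1$, and put
\[
\Phi_m=\sum_{k=0}^p b_k\,|z_n|^{2k}|z|^{2(p-k)},\qquad b_k=\binom pk\binom{-p-m}{k}.
\]
Then $V^{n-1}_{i,j}\wedge[\Phi_m]\subset V^n_{i+1,j+1}$. The coefficient of $\Theta_n\wedge\overline\Theta_n$ in $[\Phi_m]$ is $\binom{-m}{p}\neq0$.
\end{lemm}

\begin{proof}
The last assertion follows from (b) and Vandermonde's identity $\sum b_k=\binom{-m}p$.

As $[\Phi_m]$ is invariant under $K_{n-1}$, it suffices to consider its product with the monomial \eqref{gen}. By (c), this product is unchanged if we replace $\Phi_m$ by its restriction $\Phi'$ to the space $\C^{m+1}$ of the last $m+1$ variables. On that space the Laplacian $\sum\partial^2/\partial z_A\partial\bar z_A$ sends $|z_n|^{2k}|z|^{2(p-k)}$ to
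\[
k^2\,|z_n|^{2(k-1)}|z|^{2(p-k)}+(p-k)(p+m+k)\,|z_n|^{2k}|z|^{2(p-k-1)} .
\]
Since $(k+1)^2b_{k+1}=-(p-k)(p+m+k)\,b_k$, the polynomial $\Phi'$ is harmonic.

The harmonic polynomials of bidegree $(p,p)$ on $\C^{m+1}$ form an irreducible $U(m+1)$-module \cite[\S12.2]{R}. As $m\geq 1$, it contains $z_{n-1}^p\bar z_n^p$, and is spanned by the translates of this polynomial. Therefore $[\Phi']$ is a linear combination of forms $\Theta_v\wedge\overline\Theta_{v'}$ with $v,v'$ orthonormal and supported on the last $m+1$ coordinates. The product of such a form with \eqref{gen} lies in $V^n_{i+1,j+1}$ by definition.
\end{proof}

\section{Geometry}\label{sgeo}

The letter $C$ denotes positive constants that depend only on the integers $p,q,r,n,i,j$, and never on a discrete group.

\subsection{Harmonic forms}\label{ssharm}
An element $g\in G_n$ transports $\theta$ to a unitary coframe at the point $gK_n$, again denoted $\theta$. A smooth form on $X_n$, or on a quotient of $X_n$, will be called a \emph{$V_{i,j}$-form} if its expression in these coframes lies in $V^n_{i,j}$. We define \emph{$W_{i,j}$-forms} in the same way. The pointwise orthogonal projection onto $V_{i,j}$-forms commutes with the Laplacian, by Kuga's lemma \cite[Chapter II]{BW}. On square-integrable harmonic forms it is the \emph{highly primitive projection}, and its image is the \emph{highly primitive part of type $(i,j)$}.

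Let $\omega$ be the K\"ahler form. A $V_{i,j}$-form $\psi$ is primitive of bidegree $(ip,jp)$, so Weil's formula \cite[Proposition 6.29]{V} reads
\begin{equation}\label{weil}
*\bar\psi=c\,\bar\psi\wedge\omega^{p(n-i-j)},
\end{equation}
with $c=c(p,n,i,j)\neq0$. In particular, \emph{a closed $V_{i,j}$-form is coclosed, hence harmonic}.

Let $\Lambda\subset H$ be discrete and cocompact, and write $F=S_H(\Lambda)$ and $M=S_G(\Lambda)$. The $L^2$ direct image of a harmonic form $\eta$ on $F$ is the element $\iota_*\eta$ of $H_2^{\deg\eta+2pr}(M)$ such that
\begin{equation}\label{direct}
\langle\iota_*\eta,\zeta\rangle=\int_F\eta\wedge*\bar\zeta
\qquad\text{for all }\zeta\in H_2^{\deg\eta+2pr}(M).
\end{equation}
It exists because the right side is continuous in $\zeta$, by elliptic estimates near the compact set $F$. By Selberg's lemma, $\Lambda$ has a torsion-free normal subgroup $\Lambda'$ of finite index. The direct image for $\Lambda'$ commutes with $\Lambda/\Lambda'$, and on invariant forms it is the direct image for $\Lambda$, up to a positive factor. We may therefore assume that all discrete groups are torsion-free.

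\subsection{From $U(p,n-1)$ to $U(p,n)$}
We realize $X_n$ as the domain $\{Y\in M_{n,p}(\C):Y^*Y<1\}$, on which a block matrix $g$ acts by
\[
gY=(g_{21}+g_{22}Y)(g_{11}+g_{12}Y)^{-1}.
\]
Write $Y=(Z,w)$, where $w$ is the last row. Then $X_{n-1}=\{w=0\}$, and $h\in G_{n-1}$ sends $(Z,w)$ to $(hZ,\,w(h_{11}+h_{12}Z)^{-1})$. So the maps
\[
\pi_a(Z,w)=(Z,aw),\qquad 0\leq a\leq1,
\]
commute with $G_{n-1}$. We write $\pi=\pi_0:X_n\to X_{n-1}$.

Let $g_t\in G_n$ be the hyperbolic rotation of parameter $t\geq0$ in the plane of the first and last basis vectors. It sends the origin to the point $x_t$ with $Z=0$ and $w=(\tanh t,0,\dots,0)$. Every $G_{n-1}$-orbit contains some $x_t$, so pointwise statements compatible with $G_{n-1}$ need only be checked at these points. Differentiating the action shows that the coframe at $x_t$ given by $g_t$ is
\begin{equation}\label{frame}
\theta=\diag(1,\dots,1,\cosh t)\;dY\;\diag(\cosh t,1,\dots,1).
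\end{equation}

Write the last row of $g\in G_n$ as $(s,\ell)\in\C^p\times\C^n$. Then $u=|s|^2$ is a smooth $G_{n-1}$-invariant function on $X_n$. For $g=g_t$ we have
\begin{equation}\label{ul}
u=\sinh^2t,\qquad |\ell z|^2=(1+u)|z_n|^2 .
\end{equation}
Now $\pi_a(x_t)=x_{t'}$ with $\tanh t'=a\tanh t$. Comparing \eqref{frame} at these two points gives
\begin{equation}\label{pull}
\begin{gathered}
\pi_a^*\theta=\diag(1,\dots,1,a\delta)\;\theta\;\diag(\delta,1,\dots,1),\\
\delta=\frac{\cosh t'}{\cosh t}=\big(1+(1-a^2)u\big)^{-1/2}.
\end{gathered}
\end{equation}
Take $a=0$ and use \eqref{subst}. For a $W_{i,j}$-form $\eta$ on $X_{n-1}$ we get, in these coframes,
\begin{equation}\label{pulleta}
(\pi^*\eta)(x_t)=(1+u)^{-(i+j)/2}\,\eta(0).
\end{equation}

\begin{lemm}\label{volume}
Let $\Lambda\subset G_{n-1}$ be discrete, let $\eta$ be a square-integrable $W_{i,j}$-form on $\Lambda\bk X_{n-1}$, and let $m=n-1-i-j$. For every measurable function $\rho\geq0$,
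\[
\int_{\Lambda\bk X_n}\rho(u)\,|\pi^*\eta|^2=C\,\|\eta\|^2\int_0^\infty\rho(u)\,(1+u)^m u^{p-1}\,du .
\]
\end{lemm}

\begin{proof}
Integrate first along the fibres of $\pi$. By equivariance it is enough to consider the fibre $Z=0$. Along it, \eqref{frame} shows that the volume element of $X_n$ is $(1+u)^{p+n}dZ\,dw$, where $dZ$ and $dw$ are Lebesgue measures. Since $|w|^2=u/(1+u)$, the radial part of $dw$ is $Cu^{p-1}(1+u)^{-p-1}du$. Finally $|\pi^*\eta|^2=(1+u)^{-i-j}|\eta(0)|^2$ by \eqref{pulleta}.
\end{proof}

For a smooth function $f$ on $[0,\infty)$, define a $(p,p)$-form on $X_n$ by the following expression in the coframe given by $g$:
\begin{equation}\label{tau}
\tau_f=\sum_{k=0}^p\binom pk\frac{f^{(k)}(u)}{k!}\,\big[\,|\ell z|^{2k}|z|^{2(p-k)}\big].
\end{equation}
Multiplying $g$ on the right by $(k_1,k_2)\in K_n$ replaces $\ell$ by $\ell k_2$ and $\theta$ by $k_2^{-1}\theta k_1$. So by (a), $\tau_f$ is a well-defined smooth form. It is $G_{n-1}$-invariant, because left multiplication by $G_{n-1}$ does not change the last row of $g$.

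\begin{lemm}\label{closed}
The form $\tau_f$ is closed for every $f$.
\end{lemm}

\begin{proof}
The form $\tau_1=[\,|z|^{2p}]$ is $G_n$-invariant, hence closed. Put $\lambda=1-a^2$. In \eqref{pull} we then have $\delta^2=(1+\lambda u)^{-1}$ and $1-a^2\delta^2=\lambda\delta^2(1+u)$. By (a) and \eqref{ul},
\[
\pi_a^*\tau_1=\delta^2\Big[\big(|z|^2-\lambda\delta^2|\ell z|^2\big)^p\Big].
\]
This is $\tau_f$ for $f(u)=(1+\lambda u)^{-1}$, since for that function
\[
f^{(k)}(u)/k!=\delta^2y^k,\qquad y=-\lambda\delta^2 .
\]
So the lemma holds for these functions, for all $\lambda\in[0,1]$.

At a fixed point of $X_n$, the value of $d\tau_f$ is a linear function of the vector $(f^{(k)}(u)/k!)_{0\leq k\leq p+1}$. We have just seen that it vanishes on $(1,y,\dots,y^{p+1})$ for infinitely many $y$. These vectors span $\C^{p+2}$.
\end{proof}

Put $T_f\eta=\pi^*\eta\wedge\tau_f$ and $f_m(u)=(1+u)^{-p-m}$.

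\begin{prop}\label{step}
Let $\Lambda\subset G_{n-1}$ be discrete, not necessarily cocompact, and suppose that $m=n-1-i-j\geq1$. If $\eta$ is a closed square-integrable $V_{i,j}$-form on $\Lambda\bk X_{n-1}$, then $T_{f_m}\eta$ is a closed $V_{i+1,j+1}$-form on $\Lambda\bk X_n$, and
\[
C^{-1}\|\eta\|\leq\|T_{f_m}\eta\|\leq C\|\eta\| .
\]
\end{prop}

\begin{proof}
The form is closed by Lemma~\ref{closed}. We have
\[
f_m^{(k)}(u)/k!=\binom{-p-m}{k}(1+u)^{-k}f_m(u),
\]
so \eqref{ul} and \eqref{tau} give
\begin{equation}\label{key}
\tau_{f_m}(x_t)=f_m(u)\,[\Phi_m].
\end{equation}
By \eqref{pulleta} and Lemma~\ref{zonal}, $T_{f_m}\eta$ is a $V_{i+1,j+1}$-form. Its monomials divisible by $\Theta_n\wedge\overline\Theta_n$ add up to $\binom{-m}{p}f_m(u)\,\pi^*\eta\wedge\Theta_n\wedge\overline\Theta_n$. Its pointwise norm therefore lies between two positive constant multiples of $f_m(u)|\pi^*\eta|$. Lemma~\ref{volume} finishes the proof, because
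\begin{equation}\label{conv}
\int_0^\infty f_m(u)^2(1+u)^mu^{p-1}du=\int_0^\infty\frac{u^{p-1}\,du}{(1+u)^{2p+m}}<\infty .
\end{equation}
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{ssmain}
Let $\eta$ be a harmonic $V_{i,j}$-form on $F$. It is closed, as $F$ is compact. Apply Proposition~\ref{step} successively for $n=q+1,\dots,q+r$. The values of $m$ are
\[
q-i-j,\quad q-i-j-1,\quad\dots,\quad q-i-j-r+1,
\]
and they are all positive by hypothesis. We obtain a closed square-integrable $V_{i+r,j+r}$-form on $M$,
\begin{equation}\label{psi}
\psi=T_{f_{q-i-j-r+1}}\cdots T_{f_{q-i-j}}\,\eta .
\end{equation}
By \eqref{weil} it is harmonic.

We compute the restriction of $*\bar\psi$ to $F$. By $H$-equivariance we may work at the origin. There $\nu=\bigwedge_{A>q}(\Theta_A\wedge\overline\Theta_A)$ is a non-zero multiple of the normal volume form. By \eqref{key} and Lemma~\ref{zonal}, applied at each step, the monomials of $\psi$ divisible by $\nu$ add up to $\prod_m\binom{-m}{p}\cdot\eta\wedge\nu$. The Hodge star of any other monomial contains a normal differential, and so restricts to zero on $F$. Hence $(*\bar\psi)|_F=b\,{*_F}\bar\eta$ for a constant $b\neq0$.

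Let $P$ be the projection onto $V_{i+r,j+r}$-forms. Since $P\psi=\psi$, formula \eqref{direct} gives
\[
\langle P\iota_*\eta,\psi\rangle=\langle\iota_*\eta,\psi\rangle=\int_F\eta\wedge*\bar\psi=b\,\|\eta\|^2 .
\]
So $P\iota_*\eta=0$ implies $\eta=0$. \qed

\subsection{Proof of Theorem~\ref{global}}
We keep the notation of \S\ref{ssmain}, and put $P'=1-P$. Let $\Pi:X_G\to X_H$ be the composite of the $r$ projections $\pi$. The plan is to approximate $\psi$ by a closed form of compact support, and to transplant that form to a compact quotient.

\begin{lemm}\label{trunc}
For every $\varepsilon>0$ there are $R>0$ and a closed $H$-invariant $2pr$-form $\tau$ on $X_G$, supported in the open tube of radius $R$ about $X_H$, with the following property. For all $\Lambda$ and $\eta$ as in \S\ref{ssmain}, the form $\varphi=\Pi^*\eta\wedge\tau$ satisfies $\|\varphi-\psi\|\leq\varepsilon\|\psi\|$.
\end{lemm}

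\begin{proof}
Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $L\geq1$ put $f_{m,L}(u)=\chi((1+u)/L)f_m(u)$. The difference $f_m-f_{m,L}$ vanishes for $1+u\leq L$, and for $k\leq p$ its $k$-th derivative is bounded by $C(1+u)^{-k}f_m(u)$. By \eqref{ul} and \eqref{tau}, the form $\tau_{f_m}-\tau_{f_{m,L}}$ vanishes for $1+u\leq L$ and has norm at most $Cf_m(u)$ elsewhere.

Every $T_f$ takes $W_{i,j}$-forms to $W_{i+1,j+1}$-forms. Lemma~\ref{volume} and \eqref{conv} now show that $T_{f_{m,L}}\to T_{f_m}$ as $L\to\infty$, in the operator norm between the $L^2$ spaces of such forms. Both the convergence and the bounds on these operators are uniform in $\Lambda$. Define $\varphi$ by replacing each $f_m$ with $f_{m,L}$ in \eqref{psi}. Since $\|\eta\|\leq C\|\psi\|$, the required inequality holds for some $L$ independent of $\Lambda$ and $\eta$.

We have $\varphi=\Pi^*\eta\wedge\tau$, where $\tau$ is the product of the pull-backs to $X_G$ of the $r$ forms $\tau_{f_{m,L}}$. It is $H$-invariant, and closed by Lemma~\ref{closed}. Starting from a point of its support, each of the $r$ successive projections moves the point a bounded distance, since $1+u\leq2L$ at each step. This gives $R$.
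\end{proof}

The manifold $M$ retracts onto the compact connected manifold $F$, so $\int_F$ identifies $H^{2pq}(M,\C)$ with $\C$. Integration against the closed, compactly supported form $\tau$ is another linear form on this line, hence equals $\kappa\int_F$ for some $\kappa\in\C$. Consequently
\begin{equation}\label{thom}
\int_M\varphi\wedge\zeta=\kappa\int_F\eta\wedge\zeta
\end{equation}
for every closed form $\zeta$ on $M$ of degree complementary to that of $\varphi$.

The next lemma takes the place of a spectral gap.

\begin{lemm}\label{hodge}
There is a constant $C_0=C_0(p,q,r,i,j)$ with the following property. If $\varphi$ is a closed form of degree $p(i+j+2r)$ on a compact quotient $S$ of $X_G$, and $\xi$ is its harmonic part, then
\[
\|P\xi\|^2\geq\|P\varphi\|^2-2C_0\|P'\varphi\|^2 .
\]
\end{lemm}

\begin{proof}
For a form $\alpha$ of this degree put
\[
B(\alpha)=c\int_S\alpha\wedge\bar\alpha\wedge\omega^{p(q-r-i-j)},
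\]
where $c$ is the constant of \eqref{weil} for $V_{i+r,j+r}$-forms on $X_G$. Expand using $\alpha=P\alpha+P'\alpha$. The cross terms vanish by \eqref{weil} and its conjugate, so $B(\alpha)=\|P\alpha\|^2+B(P'\alpha)$. A pointwise bound on the last integrand gives
\[
\big|B(\alpha)-\|P\alpha\|^2\big|\leq C_0\|P'\alpha\|^2 .
\]
Apply this to $\xi$ and to $\varphi$. By Stokes' theorem $B(\xi)=B(\varphi)$. Moreover $\|P'\xi\|\leq\|P'\varphi\|$, because $P'$ commutes with the harmonic projection. The inequality follows.
\end{proof}

The last lemma is a standard separability argument, compare \cite{B1}.

\begin{lemm}\label{tube}
Let $R>0$. For all sufficiently large $N$, the covering $S_G(\Lambda(N))\to S_G(\Gamma(N))$ is injective on the open tube of radius $R$ about $S_H(\Lambda(N))$.
\end{lemm}

\begin{proof}
The group $\Gamma(1)$ acts properly on $X_G$, and $\Lambda(1)$ acts cocompactly on $X_H$. So the elements $\gamma\in\Gamma(1)$ with $\operatorname{dist}(\gamma X_H,X_H)<2R$ form finitely many double cosets $\Lambda(1)\sigma\Lambda(1)$. It suffices to show that each one with $\sigma\notin\underline H(\Q)$ misses $\Gamma(N)$ for large $N$.

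Choose a polynomial $D$ in the matrix entries, with integer coefficients, that vanishes on $\underline H$ but not at $\sigma$. If the double coset meets $\Gamma(N)$, then $\sigma$ is congruent modulo $N$ to an element of $\Lambda(1)$. Thus $N$ divides the non-zero integer $D(\sigma)$, which bounds $N$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{global}]
Choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)^2>2C_0\varepsilon^2$. Take $R$ and $\tau$ from Lemma~\ref{trunc}, and let $N\geq3$ be large enough for Lemma~\ref{tube}. Let $\eta\neq0$ be a harmonic $V_{i,j}$-form on $F=S_H(\Lambda(N))$. Then $\psi\neq0$, and since $P\psi=\psi$,
\[
\|P\varphi\|\geq(1-\varepsilon)\|\psi\|,\qquad\|P'\varphi\|\leq\varepsilon\|\psi\| .
\]
The support of $\varphi$ is a compact subset of a tube that embeds in $S=S_G(\Gamma(N))$. Extending by zero, we regard $\varphi$ as a closed form on $S$, with the same norms. By Lemma~\ref{hodge}, its cohomology class has non-zero highly primitive part. By \eqref{thom} and Poincar\'e duality on $S$, this class is $\kappa\,\iota_*\eta$. Hence $P\iota_*\eta\neq0$.
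\end{proof}

\begin{rema}
On $M$, formulas \eqref{direct} and \eqref{thom} show that the $L^2$ harmonic projection of $\varphi$ is $\kappa\,\iota_*\eta$. As $\varepsilon\to0$ these projections tend to $\psi$. So the $L^2$ direct image $\iota_*\eta$ is a non-zero multiple of the explicit form \eqref{psi}. In particular it is already highly primitive, and the projection in Theorem~\ref{main} leaves it unchanged.
\end{rema}

\end{document}
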